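\documentclass[12pt]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newenvironment{reptheorem}[1]
{\trivlist\item[\hskip\labelsep\bfseries Theorem~\ref{#1}.]\itshape}
{\endtrivlist}

\newcommand{\Nbar}{\overline{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\osp}{\mathfrak{osp}(1|2)}

\title[Direct proofs for the dual category]{Direct proofs for the dual DG category and its K\"ahler quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

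\begin{document}

\begin{abstract}
Weitsman has built a differential graded category out of forms twisted by prequantum line bundles, as a dual to Weinstein's symplectic ``category''. He proved that its cohomology lives in middle dimension, and that on a compact K\"ahler manifold the closed and coclosed forms with values in a high power $\cL^k$ of the prequantum bundle are the holomorphic sections of $\cL^k\otimes K_M$. We give short, self-contained proofs of these results. The category axioms are obtained by integrating identities for the wedge product. The quantization theorem is read off from one local formula of Bochner type, without the K\"ahler identities, the Hodge theorem, sheaf cohomology or Serre vanishing. This proof also gives an explicit threshold for $k$, which depends only on the curvature of $M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The morphisms of Weinstein's symplectic ``category'' \cite{W} are Lagrangian relations, and two of them can be composed only when they are in good position. Weitsman \cite{We} recently removed this difficulty, for prequantized manifolds, by passing from submanifolds to the twisted differential forms that can be integrated over them. He obtained an honest category, computed the degree in which its cohomology lies, and related it to holomorphic quantization. The purpose of this paper is to prove these theorems by more direct means. The definitions, and the theorems apart from the explicit constant in Theorem \ref{kahler}, are his. No result of \cite{We} is used in the proofs.

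\subsection{The dual differential graded category}

A \emph{prequantum system} $(M^{2m},\omega,\cL,\nabla)$ consists of a compact connected symplectic manifold and a hermitian line bundle with a unitary connection, whose extension to $\Omega^*(M,\cL)$ satisfies
\begin{equation}\label{curv}
\nabla^2=-iL,\qquad L:=\omega\wedge .
\end{equation}
In particular $\nabla$ commutes with $L$, and is a differential on
\[
\Gamma^*(M,\cL):=\ker L .
\]
Let $D^*(M,\cL)$ be the cohomology of this complex.

\begin{reptheorem}{vanishing}
We have $D^j(M,\cL)=0$ for $j\ne m$, and $D^m(M,\cL)=\ker\nabla|_{\Omega^m(M,\cL)}$.
\end{reptheorem}

Two prequantum systems $M^{2m}$, $N^{2n}$ determine a third, $M\times\Nbar$, with symplectic form $\omega_M-\omega_N$ and line bundle $\cL_M\otimes\cL_N^*$.\footnote{Pullbacks along projections are omitted from the notation. The degree of a form $\sigma$ is written $|\sigma|$.} Put
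\[
\Gamma^*(N,M):=\Gamma^*(M\times\Nbar,\cL_M\otimes\cL_N^*).
\]
Let $\sigma\in\Gamma^*(N,M)$ and $\tau\in\Gamma^*(P,N)$. Pairing $\cL_N^*$ with $\cL_N$, we regard $\sigma\wedge\tau$ as a form on $M\times N\times P$ with values in $\cL_M\otimes\cL_P^*$, and set
\[
\sigma\circ\tau:=\int_N\sigma\wedge\tau ,
\]
where $N$ is oriented by $\omega_N^n$. The hermitian metrics identify the conjugate of each line bundle with its dual. The transpose $\sigma^T$ is the conjugate $\bar\sigma$, viewed as a form on $N\times M$. As in \cite{We}, a formal identity $1_M$ is adjoined to the endomorphisms of each object, and is left out of the statements.

\begin{reptheorem}{category}
Prequantum systems, with the morphism complexes $\Gamma^*(N,M)$, the composition $\circ$ and the transpose $T$, form a $\Z_2$-graded involutive differential graded category.
\end{reptheorem}

The Lagrangian, cohomological and $\Z$-graded versions follow at once; see Corollaries \ref{lag} and \ref{graded}.

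\subsection{Application to geometric quantization}

Now let $M$ be K\"ahler. Write $\nabla_k$ for the operator induced by $\nabla$ on $\Omega^*(M,\cL^k)$, and $\nabla_k^*$ for its formal adjoint on that space.\footnote{We use the metric of $\omega$ for every $k$. The metric of $k\omega$ would multiply $\nabla_k^*$ by a constant, and so would give the same kernel.} The quantization proposed in \cite{We} is
\[
Q(M,\cL^k):=\ker\nabla_k\cap\ker\nabla_k^* .
\]
Since $\nabla_k^2=-ikL$, it is a subspace of $\Gamma^*(M,\cL^k)$.

\begin{reptheorem}{kahler}
Let $(M,\omega)$ be compact K\"ahler, and let $\cL$ be a hermitian holomorphic line bundle whose Chern connection satisfies \eqref{curv}. Let $C$ be the constant \eqref{const}, which is determined by the curvature tensor of $M$. For every integer $k>C$,
\[
Q(M,\cL^k)=H^0(M,\cL^k\otimes K_M)
\]
as subspaces of $\Omega^*(M,\cL^k)$, where $K_M$ is the bundle of $(m,0)$-forms.
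\end{reptheorem}

The proof in \cite[Theorem 7]{We}, the only earlier one we know of, has three stages. The K\"ahler identities and the Bochner--Kodaira--Nakano identity compare the Laplacian of $\nabla_k$ with the Dolbeault Laplacian. The Hodge theorem then identifies $Q(M,\cL^k)$ with $\bigoplus_{p+q=m}H^q(M,\boldsymbol{\Omega}^p_M\otimes\cL^k)$. Finally Serre's theorem, which applies because positive bundles are ample, removes the summands with $q>0$. We replace all three stages by a computation of the Laplacian of $\nabla_k$ in a unitary frame. The only analysis required is integration by parts.

The technique is the classical one of Bochner and Kodaira \cite{Ko}, and we claim no novelty for it. Closely related Weitzenb\"ock formulas are worked out by Zhu \cite[Sections 2 and 4]{Z}. Letting a term linear in $k$ dominate a bounded remainder is the method of the spectral gap theorem of Ma and Marinescu \cite{MM}. Our observation is that, applied directly to $\nabla_k$ on forms of all types, this technique gives both inclusions of Theorem \ref{kahler} at once, with no passage through cohomology.

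The savings in the other proofs are more modest. For Theorem \ref{category}, we avoid the reduction to decomposable forms and the term-by-term expansions of \cite{We}. For Theorem \ref{vanishing}, we reach the same primitive as \cite{We} from \eqref{curv} and a pointwise identity. The action of $\osp$ used there is thus not needed, but we also derive it, without the symplectic star operator.

Section \ref{sec:osp} contains the pointwise identity and the $\osp$ action. Section \ref{sec:cat} treats the complex $\Gamma^*$ and the categories. Section \ref{sec:gq}, which is independent of both, proves the quantization theorem.

\section{The Lefschetz relation and the prequantum $\osp$}\label{sec:osp}

Let $\Lambda$ be contraction with the Poisson bivector, with sign fixed by $\Lambda\omega=m$, and let $H$ be multiplication by $m-j$ on $\Omega^j(M,\cL)$. We recall the following classical relation with its proof.

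\begin{lemma}\label{lef}
$[\Lambda,L]=H$.
\end{lemma}

\begin{proof}
In Darboux coordinates $L=\sum_aL_a$ and $\Lambda=\sum_a\Lambda_a$, where
\[
L_a=dx_a\wedge dy_a\wedge{},\qquad \Lambda_a=\iota(\partial_{y_a})\,\iota(\partial_{x_a}).
\]
If $a\neq b$, then $\Lambda_a$ and $L_b$ commute. On a monomial containing exactly $r$ of the two factors $dx_a,dy_a$, the operator $[\Lambda_a,L_a]$ is multiplication by $1-r$. Now sum over $a$.
\end{proof}

The rest of this section is not used later. Set $\nabla^\Lambda=[\nabla,\Lambda]$, and write $\{A,B\}=AB+BA$.

\begin{theorem}\label{osp}
The even operators $L,\Lambda,H$ and the odd operators $\nabla,\nabla^\Lambda$ define a representation of $\osp$ on $\Omega^*(M,\cL)$.
\end{theorem}

\begin{proof}
An operator $A$ of degree $d$ satisfies $[H,A]=-dA$; this gives all brackets with $H$. By \eqref{curv}, $\{\nabla,\nabla\}=-2iL$ and $[\nabla,L]=0$. With Lemma \ref{lef} we obtain
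\[
\{\nabla,\nabla^\Lambda\}=[\nabla^2,\Lambda]=iH,\qquad
[\nabla^\Lambda,L]=[\nabla,[\Lambda,L]]=\nabla .
\]
In Darboux coordinates, let $\nabla_{x_a},\nabla_{y_a}$ act on the $\cL$-valued coefficients of a form. Then
\[
\nabla^\Lambda=\sum_a\bigl(\iota(\partial_{x_a})\nabla_{y_a}-\iota(\partial_{y_a})\nabla_{x_a}\bigr),
\]
and every factor here commutes with $\Lambda$. So $[\nabla^\Lambda,\Lambda]=0$. Taking the commutator of $\{\nabla,\nabla^\Lambda\}=iH$ with $\Lambda$ now gives $\{\nabla^\Lambda,\nabla^\Lambda\}=2i\Lambda$. After both odd operators are multiplied by $e^{-i\pi/4}$, these are the standard relations of $\osp$.
\end{proof}

\section{The complex $\Gamma^*$ and its cohomology $D^*$}\label{sec:cat}

\subsection{The vanishing theorem}

\begin{theorem}\label{vanishing}
We have $D^j(M,\cL)=0$ for $j\ne m$, and $D^m(M,\cL)=\ker\nabla|_{\Omega^m(M,\cL)}$.
\end{theorem}

\begin{proof}
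For $\xi\in\Gamma^j(M,\cL)$, Lemma \ref{lef} and \eqref{curv} give
\begin{equation}\label{key}
(j-m)\,\xi=L\Lambda\xi=\nabla(i\nabla\Lambda\xi).
\end{equation}
So if $j\ne m$, then $\xi=\nabla\eta$ for some $\eta$. If $\xi$ is closed, then $L\eta=i\nabla\xi=0$, so $\eta\in\Gamma^{j-1}(M,\cL)$. This proves the first claim.

At a point, take the inner product for which the Darboux monomials are orthonormal. Then $\Lambda$ is the adjoint of $L$, and \eqref{key} gives $(j-m)|\xi|^2=|\Lambda\xi|^2$ for the associated norm. Hence $\Gamma^j(M,\cL)=0$ for $j<m$. Since every closed form lies in $\ker L$ by \eqref{curv}, the second claim follows.
\end{proof}

\begin{Remark}
Without the twisting, $\ker L$ is Bouch\'e's coeffective complex \cite{Bo}. Tseng and Zhou \cite{TZ} prove a related vanishing theorem, for primitive cohomology twisted by a connection whose curvature is an invertible multiple of $\omega$.
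\end{Remark}

\subsection{$\Gamma^*$ and $D^*$ as categories}

We use the elementary rules for integration along a fibre (see \cite[\S6]{BT}). Let $\eta$ be a form on $X\times N$ with values in a line bundle with connection pulled back from $X$, and let $\beta$ be a form on $X$, possibly with values in another line bundle. Then
\begin{equation}\label{rules}
\int_N\beta\wedge\eta=\beta\wedge\int_N\eta,\qquad
\int_N\eta\wedge\beta=\Bigl(\int_N\eta\Bigr)\wedge\beta,\qquad
\nabla\int_N\eta=\int_N\nabla\eta .
\end{equation}
No signs occur here or in Fubini's theorem, because $\dim N$ is even. For the last rule, write $\nabla=d+A\wedge$ locally on $X$. The operator $d$ commutes with $\int_N$ by Stokes' theorem, and $A\wedge$ does so by the first rule.

\begin{theorem}\label{category}
Prequantum systems, with the morphism complexes $\Gamma^*(N,M)$, the composition $\circ$ and the transpose $T$, form a $\Z_2$-graded involutive differential graded category.
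\end{theorem}

\begin{proof}
Let $\sigma\in\Gamma^*(N,M)$, $\tau\in\Gamma^*(P,N)$ and $\rho\in\Gamma^*(S,P)$. The pairing of a line bundle with its dual is parallel, so the wedge product obeys its usual identities:
\begin{align*}
(\omega_M-\omega_P)\wedge\sigma\wedge\tau
 &=\bigl((\omega_M-\omega_N)\wedge\sigma\bigr)\wedge\tau
  +\sigma\wedge\bigl((\omega_N-\omega_P)\wedge\tau\bigr)=0,\\
\nabla(\sigma\wedge\tau)&=\nabla\sigma\wedge\tau+(-1)^{|\sigma|}\sigma\wedge\nabla\tau,\\
\overline{\sigma\wedge\tau}&=(-1)^{|\sigma||\tau|}\,\bar\tau\wedge\bar\sigma,\\
(\sigma\wedge\tau)\wedge\rho&=\sigma\wedge(\tau\wedge\rho).
\end{align*}
Integrate the first three over $N$, and the fourth over $N\times P$. By \eqref{rules} and Fubini's theorem, they become
\begin{align*}
\sigma\circ\tau&\in\Gamma^*(P,M),\\
\nabla(\sigma\circ\tau)&=\nabla\sigma\circ\tau+(-1)^{|\sigma|}\sigma\circ\nabla\tau,\\
(\sigma\circ\tau)^T&=(-1)^{|\sigma||\tau|}\,\tau^T\circ\sigma^T,\\
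(\sigma\circ\tau)\circ\rho&=\sigma\circ(\tau\circ\rho).
\end{align*}
Composition respects parity, since
\begin{equation}\label{deg}
|\sigma\circ\tau|=|\sigma|+|\tau|-2n .
\end{equation}
The antilinear map $T$ has square one. It commutes with $\nabla$ because the connections are unitary, and therefore carries $\Gamma^*(N,M)=\ker\nabla^2$ to $\Gamma^*(M,N)$. Finally, adjoin $\C\cdot1_M$ to $\Gamma^{2m}(M,M)$, where $1_M$ is a two-sided unit with $\nabla1_M=0$ and $1_M^T=1_M$. Each axiom is immediate when one of its arguments is such a unit.
\end{proof}

\begin{corollary}\label{lag}
The spaces $\Gamma^{m+n}(N,M)$ are the morphism spaces of a linear category under $\circ$, and so are the spaces $D^{m+n}(M\times\Nbar,\cL_M\otimes\cL_N^*)$. On manifolds of dimension divisible by $4$, both categories are involutive.
\end{corollary}

\begin{proof}
By \eqref{deg}, composition preserves middle degree. By Theorem \ref{vanishing}, the second family consists of the closed elements of the first, and these are preserved by the Leibniz rule. If all dimensions are divisible by $4$, all middle degrees are even, so $(\sigma\circ\tau)^T=\tau^T\circ\sigma^T$.
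\end{proof}

\subsection{The $\Z$-graded category}

Following \cite{We}, for $\sigma\in\Gamma^*(N^{2n},M^{2m})$ and $\tau\in\Gamma^*(P^{2p},N^{2n})$ put
\[
\deg\sigma=|\sigma|-m-n,\qquad \sigma\bullet\tau=(-1)^{(m+n)|\tau|}\,\sigma\circ\tau .
\]

\begin{corollary}\label{graded}
With the grading $\deg$ and the composition $\bullet$, the complexes $\Gamma^*(N,M)$ form a $\Z$-graded differential graded category. On manifolds of dimension divisible by $4$, it is involutive.
\end{corollary}

\begin{proof}
By \eqref{deg}, $\deg$ is additive under composition. The elements $1_M$ are units for $\bullet$, and $\deg 1_M=0$. Replacing $\tau$ by $\nabla\tau$ changes the sign in $\bullet$ by $(-1)^{m+n}$, so the Leibniz rule holds with the sign $(-1)^{\deg\sigma}$. Both bracketings of $\sigma\bullet\tau\bullet\rho$ equal $(-1)^{(m+n)|\tau|+(m+p)|\rho|}\sigma\circ\tau\circ\rho$. If all dimensions are divisible by $4$, then $\bullet=\circ$ and $\deg\sigma\equiv|\sigma|$ modulo $2$, so involutivity is that of Theorem \ref{category}.
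\end{proof}

\section{Application to geometric quantization}\label{sec:gq}

\subsection{The K\"ahler case}

Let $M$ be compact K\"ahler, and let $\cL$ be a hermitian holomorphic line bundle whose Chern connection satisfies \eqref{curv}. Choose a local unitary frame $Z_1,\dots,Z_m$ of $T^{1,0}M$ with dual coframe $\theta^a$, and write $Z_{\bar a}$, $\theta^{\bar a}$ for the conjugates. Thus $\omega=i\sum_a\theta^a\wedge\theta^{\bar a}$. Capital indices run over $1,\dots,m,\bar1,\dots,\bar m$. Let $e_A=\theta^A\wedge$, and let $\iota_A$ be contraction with $Z_A$, so that
\begin{equation}\label{car}
e_A\iota_B+\iota_Be_A=\delta_{AB}.
\end{equation}

Let $\cD$ be the connection on $\bigwedge^*T^*M\otimes\cL^k$ formed from the Levi-Civita and Chern connections. Write $\cD_A$ for the derivative along $Z_A$, and $\cD^2_{AB}$ for the second covariant derivative evaluated on $(Z_A,Z_B)$. As on any Riemannian manifold,
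\begin{equation}\label{dd}
\nabla_k=\sum_Ae_A\cD_A,\qquad \nabla_k^*=-\sum_B\iota_B\cD_{\bar B}.
\end{equation}

We use two basic consequences of the K\"ahler condition: the Levi-Civita connection preserves the type of a form, and its curvature is a $2$-form of type $(1,1)$. Let $R_{a\bar b}$ be that curvature, evaluated on $(Z_a,Z_{\bar b})$ and acting on $\bigwedge^*T^*M\otimes\C$. The curvature of $\cL^k$ is $-ik\omega=k\sum_a\theta^a\wedge\theta^{\bar a}$. Hence
\begin{equation}\label{ricci}
\cD^2_{ab}=\cD^2_{ba},\qquad
\cD^2_{\bar a\bar b}=\cD^2_{\bar b\bar a},\qquad
\cD^2_{a\bar b}-\cD^2_{\bar ba}=k\delta_{ab}+R_{a\bar b}.
\end{equation}

Define the bundle endomorphisms
\[
E_{ab}=\iota_be_a+e_{\bar b}\iota_{\bar a},\qquad
W=\sum_aE_{aa},\qquad
\cR=\sum_{a,b}E_{ab}R_{a\bar b}.
\]
The last two are contractions of tensors, so they do not depend on the frame. They act as the identity on the factor $\cL^k$, so the maximum of the pointwise operator norm,
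\begin{equation}\label{const}
C:=\max_{x\in M}\|\cR_x\|,
\end{equation}
is independent of $k$ and $\cL$. From the definitions:
\begin{enumerate}
\item[(a)] $W$ and $\cR$ preserve type. Both vanish on $(m,0)$-forms, because $e_a$ and $\iota_{\bar a}$ do.
\item[(b)] On a monomial, $W$ counts the $\theta^a$ that are absent and the $\theta^{\bar a}$ that are present. So $W=m-p+q$ on $(p,q)$-forms, and $W\geq1$ on every type other than $(m,0)$.
\end{enumerate}

Let $\cD''\alpha=\sum_a\theta^{\bar a}\otimes\cD_{\bar a}\alpha$, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm.

\begin{proposition}\label{bochner}
For every $\alpha\in\Omega^*(M,\cL^k)$,
\begin{equation}\label{main}
\|\nabla_k\alpha\|^2+\|\nabla_k^*\alpha\|^2
=2\|\cD''\alpha\|^2+\bigl((kW+\cR)\alpha,\alpha\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The wedge product, contraction and metric are parallel, so \eqref{dd} gives
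\[
\nabla_k\nabla_k^*+\nabla_k^*\nabla_k
=-\sum_{A,B}\bigl(e_A\iota_B\,\cD^2_{A\bar B}+\iota_Be_A\,\cD^2_{\bar BA}\bigr).
\]
If exactly one of $A,B$ is barred, the two derivatives in the summand agree by \eqref{ricci}, and the summand vanishes by \eqref{car}. The summands with $(A,B)=(a,b)$ and $(A,B)=(\bar b,\bar a)$ add up to
\[
(e_a\iota_b+\iota_{\bar a}e_{\bar b})\,\cD^2_{a\bar b}+E_{ab}\,\cD^2_{\bar ba}
=2\delta_{ab}\,\cD^2_{a\bar b}-E_{ab}\,(\cD^2_{a\bar b}-\cD^2_{\bar ba}),
\]
again by \eqref{car}. Summing over $a,b$ and using \eqref{ricci}, we find
\[
\nabla_k\nabla_k^*+\nabla_k^*\nabla_k=-2\sum_a\cD^2_{a\bar a}+kW+\cR .
\]
Apply this to $\alpha$ and pair with $\alpha$. With the pointwise inner product linear in its first argument, the vector field $\sum_a\langle\cD_{\bar a}\alpha,\alpha\rangle Z_a$ is globally defined, and its divergence is $\sum_a\langle\cD^2_{a\bar a}\alpha,\alpha\rangle+\langle\cD''\alpha,\cD''\alpha\rangle$. This integrates to zero, which gives \eqref{main}.
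\end{proof}

\begin{theorem}\label{kahler}
Let $(M,\omega)$ be compact K\"ahler, and let $\cL$ be a hermitian holomorphic line bundle whose Chern connection satisfies \eqref{curv}. For every integer $k>C$,
\[
Q(M,\cL^k)=H^0(M,\cL^k\otimes K_M)
\]
as subspaces of $\Omega^*(M,\cL^k)$.
\end{theorem}

\begin{proof}
Write $\alpha=\alpha_0+\alpha_1$, where $\alpha_0$ is the component of type $(m,0)$. The last term of \eqref{main} is real, since the others are, and by (a) and (b)
\[
\bigl((kW+\cR)\alpha,\alpha\bigr)=\bigl((kW+\cR)\alpha_1,\alpha_1\bigr)\geq(k-C)\|\alpha_1\|^2 .
\]
So for $k>C$, equation \eqref{main} shows that $\alpha\in Q(M,\cL^k)$ if and only if $\alpha_1=0$ and $\cD''\alpha_0=0$. Now $\bar\partial\alpha_0=\sum_a\theta^{\bar a}\wedge\cD_{\bar a}\alpha_0$ by \eqref{dd}, and each $\cD_{\bar a}\alpha_0$ has type $(m,0)$. Hence $\cD''\alpha_0=0$ if and only if $\alpha_0$ is holomorphic.
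\end{proof}

\begin{Remark}
If $M$ is flat, then $C=0$ and the theorem holds for all $k\geq1$. In general some restriction on $k$ is necessary. Let $M$ be a compact Riemann surface of curvature $-1$, and take $\cL=K_M$ and $k=1$. The metric defines a nonzero parallel $(0,1)$-form with values in $K_M$, which lies in $Q(M,\cL)$ by \eqref{dd}. By \eqref{main}, $Q(M,\cL)$ also contains $H^0(M,\cL\otimes K_M)$, so it is strictly larger than that space.
\end{Remark}

\subsection{Beyond the K\"ahler case?}

Weitsman asks whether, for a compatible almost complex structure and large $k$, the dimension of $Q(M,\cL^k)$ equals the index of the Dirac operator twisted by $\cL^k\otimes K_M$. Our argument does not decide this. Without integrability the Levi-Civita connection mixes types, so neither \eqref{ricci} nor (a) is available.

\end{document}
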